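\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\inp}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{\bfseries Exact Competitive Equilibrium for Chores Beyond the Worst Case:
Smoothed Markets and Few Disutility Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.}
We study exact competitive equilibrium in linear Fisher markets with $n$ agents and $m$ divisible chores. This problem was recently shown to be CLS-complete, although it is solved quickly in experiments. We show that a little noise makes it tractable in quasi-polynomial time. Take any market whose earning requirements are equal or polynomially related, and perturb its disutilities by random noise of inverse-polynomial size. Our algorithm finds an \emph{exact} equilibrium of the perturbed market with high probability in time $N^{O(\log N/\log\log N)}$, where $N=n+m$. The time is polynomial if either side of the market has polylogarithmic size. To our knowledge, no subexponential bound was known even for $n\times n$ markets with i.i.d.\ disutilities. The algorithm tracks prices along a random walk through markets that ends at the input, and the analysis removes nearly tight cycles one scale at a time. We also prove a result that needs no noise. For such earning requirements, the greedy Frank-Wolfe algorithm of Chaudhury, Kroer, Mehta, and Nan finds an exact equilibrium in polynomial time whenever the disutilities take a constant number of distinct values.

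\section{Introduction}

In a Fisher market with chores, agents are paid for divisible tasks that they dislike, and each agent has to earn a prescribed amount. A competitive equilibrium (CE) sets the payments so that all tasks are done when every agent earns her amount in the least unpleasant way. With equal earning requirements, the resulting allocation is envy-free and Pareto optimal~\cite{BMSY17}. We consider linear disutilities throughout.

Approximate CE can be found in time polynomial in the inverse of the accuracy~\cite{BCM22,CGMM22,CKMN24}. Chaudhury, Kroer, Mehta, and Nan~\cite{CKMN24} do this with a greedy Frank-Wolfe (GFW) algorithm, which solves one linear program per iteration. In their experiments GFW does much better than its guarantee. It reaches an \emph{exact} CE within a few dozen iterations, both on random markets and on reviewer bids given on a five-point scale. They asked for the complexity of exact CE, and pointed out an obstacle to rounding: a good approximate CE may be far from every exact one.

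The worst case has now been settled. Liu, Ma, Tao, Yang, and Zheng~\cite{LMTYZ26} and Kroer, Mehta, and Nan~\cite{KMN26} independently proved that exact CE is CLS-complete. The known tractable cases are narrow, and they include neither random markets nor general rating scales. This leads to the following question.
\begin{quote}
\emph{Can exact equilibria be computed efficiently when the disutilities are slightly noisy, or are reported on a fixed scale?}
\end{quote}
We give a quasi-polynomial algorithm in the first case and a polynomial one in the second.

\paragraph{Organization.}
Contributions and related work complete this section. Section~\ref{sec:prelim} defines the market and the noise model. Section~\ref{sec:potential} develops a potential over prices and a certificate of exactness. Section~\ref{sec:walk} presents and analyzes the smoothed algorithm. Section~\ref{sec:few} analyzes GFW with few values, and Section~\ref{sec:conclusion} discusses what remains open.

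\subsection{Our Contributions}

Write $N=n+m$ and $\nu=\min\{n,m\}$. In this overview the ratio between any two earning requirements is at most polynomial in $N$, and so is the logarithm of the ratio between any two disutilities.

\paragraph{Exact equilibria in smoothed markets.}
An adversary chooses a disutility matrix, and each entry then receives independent noise of size $1/\mathrm{poly}(N)$. The noise may be additive or multiplicative. Our main result (Theorem~\ref{thm:main}) is an algorithm that finds an exact CE of the perturbed market, with high probability, in time
\[
N^{O(1+\log\nu/\log\log N)}.
\]
It sees only the perturbed matrix, and it never returns an incorrect answer. The bound is always quasi-polynomial, and it is polynomial when $\nu\le(\log N)^{O(1)}$. The model includes all four continuous distributions in the experiments of~\cite{CKMN24}.

\paragraph{Removing nearly tight cycles.}
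An approximate local maximum of the dual program of~\cite{CKMN24} yields an exact CE if its nearly tight agent--chore pairs form a tree. Noise makes any fixed cycle unlikely to be nearly tight. However, there are exponentially many cycles, and an algorithm chooses among them after seeing the noise.

We handle this by introducing the noise as a random walk and remembering all prices found along the way. Superimposing a faster walk on the sizes of the chores forces the prices to move slowly at every time scale. Consequently, the nearly tight graph at a fine scale lies inside a coarser graph that was determined before the most recent noise arrived. A counting argument then shows that the number of independent cycles falls by a factor of $\log N$ from each scale to the next. The walk is generated independently of the market, so it can be translated to end at the actual input.

\paragraph{GFW with few disutility values.}
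If the disutilities take $k$ distinct values, GFW itself stops at an exact CE after $N^{O(k)}$ iterations (Theorem~\ref{thm:few}). The values may be arbitrary positive rationals written in binary. More generally, the disutilities may be products of bounded powers of $k$ numbers, with arbitrary rescaling of agents and chores. Thus exact CE is computable in polynomial time on every fixed rating scale.

\subsection{Related Work}

Bogomolnaia, Moulin, Sandomirskiy, and Yanovskaya~\cite{BMSY17} characterized CE with chores and showed that the equilibrium set can be disconnected. Exact CE can be computed in polynomial time when $n$ or $m$ is constant~\cite{BS24,GM20}, and when the disutility matrix has rank at most two~\cite{KMN26}. For equal earning requirements, Chaudhury, Garg, McGlaughlin, and Mehta~\cite{CGMM22} find an exact CE in time $\tilde O(n^2m^2/\alpha^2)$ when all disutilities are powers of $1+\alpha$. This single-generator case is the closest predecessor of Theorem~\ref{thm:few}. Garg, Murhekar, and Qin~\cite{GMQ22} compute envy-free and Pareto optimal allocations for two values. Chen, Jiang, and So~\cite{CJS24} prove linear convergence for a difference-of-convex formulation, at a rate that depends on the instance.

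Smoothed analysis is due to Spielman and Teng~\cite{ST04}. It does not always remove hardness, as two-player Nash equilibrium shows~\cite{CDT09}. Polynomial and quasi-polynomial smoothed bounds are known for local max-cut~\cite{ER17,ABPW17} and network coordination games~\cite{BKM20}. In those problems the gain of a move is an integer linear form in the noise. Here the feasible polyhedron is itself random, and a move may gain little because it follows a very short edge.

Several of our ingredients have earlier counterparts. The potential is a chores version of Shmyrev's program for goods~\cite{Shm09}, and Lemma~\ref{lem:mixed} uses a standard proximity argument for flows (compare~\cite{CGST86}). Breaking ties by random weights is the idea of the isolation lemma~\cite{MVV87}. Devroye, Lugosi, and Neu~\cite{DLN13} use random-walk perturbations to make the leader in online prediction switch rarely. Eliminating cycles in rounds, at separated scales, resembles the isolation of bipartite matchings by Fenner, Gurjar, and Thierauf~\cite{FGT16}; they increase the girth, whereas we decrease the cycle rank. Lemma~\ref{lem:scales} is a variant of a lemma of Goemans reported by Radzik~\cite{Rad98}.

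\section{Preliminaries}\label{sec:prelim}

Logarithms are natural unless a base is shown. The norms $\norm{\cdot}_1$ and $\norm{\cdot}_\infty$ of a matrix are entrywise. For a vector $v$ and an index set $S$, we write $v(S)=\sum_{i\in S}v_i$.

\subsection{Fisher Market with Chores}

There are $n\ge2$ agents and $m\ge2$ chores of unit supply. Agent $i$ has disutility $d_{ij}\in(0,\infty)$ per unit of chore $j$, and a rational earning requirement $B_i>0$. We normalize $\sum_iB_i=1$ and put $b=\min_iB_i$. Equal requirements give $b=1/n$.

\begin{definition}
Prices $p\in\R^m_{\ge0}$ and an allocation $x\in\R^{n\times m}_{\ge0}$ form a \emph{competitive equilibrium} if
\begin{itemize}
\item[(E1)] $\inp{p}{x_i}=B_i$ for each agent $i$;
\item[(E2)] each $x_i$ minimizes $\inp{d_i}{z}$ over $z\ge0$ with $\inp{p}{z}\ge B_i$;
\item[(E3)] $\sum_ix_{ij}=1$ for each chore $j$.
\end{itemize}
\end{definition}

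All graphs below are subgraphs of the complete bipartite graph between agents and chores. A spanning tree $F$ determines positive vectors $\beta,p$ through the equations $p_j=\beta_id_{ij}$ for $ij\in F$ and $\sum_jp_j=1$. For $e\in F$, let $S_e$ and $C_e$ be the agents and chores in the component of $F-e$ that contains the agent of $e$. The unique matrix $f$ supported on $F$ with row sums $B$ and column sums $p$ is given by
\begin{equation}\label{eq:treeflow}
f_e=B(S_e)-p(C_e).
\end{equation}
We call $F$ an \emph{equilibrium tree} if $f\ge0$ and $p_j\le\beta_id_{ij}$ for all $i,j$. In that case $x_{ij}=f_{ij}/p_j$ defines a CE, since each agent works only on chores that maximize $p_j/d_{ij}$. This CE is obtained from $F$ and the input by rational operations, so an equilibrium tree is an exact, finite answer even for real-valued disutilities.

\subsection{The Chores Dual Program and GFW}

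After dropping a constant, the program of~\cite{CKMN24} is
\begin{equation}\label{eq:dual}
\max\ \Psi(\beta):=-\sum_iB_i\log\beta_i
\quad\text{over}\quad
Y:=\Big\{(\beta,p)\ge0:\ p_j\le\beta_id_{ij}\ \forall i,j,\ \ \sum_jp_j=1\Big\}.
\end{equation}
Every KKT point of~\eqref{eq:dual} gives a CE, whose allocation consists of the multipliers of the constraints $p_j\le\beta_id_{ij}$~\cite[Theorem~3]{CKMN24}.

GFW starts at any $(\beta^0,p^0)\in Y$. In iteration $t$ it minimizes $\sum_iB_i\beta_i/\beta^t_i$ over $Y$. If $(\beta^t,p^t)$ is already optimal, it is a KKT point and GFW stops. Otherwise $(\beta^{t+1},p^{t+1})$ is an optimal solution, which we always take to be a vertex of $Y$.

\subsection{Smoothed Markets}

We describe a market by the matrix $c_{ij}=\log d_{ij}$.

\begin{definition}
A random matrix $c$ is \emph{$\phi$-smooth} if, for every fixed matrix $\xi$, the total variation distance between $c$ and $c+\xi$ is at most $\phi\norm{\xi}_1$.
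\end{definition}

This holds if the entries are independent and have unimodal densities bounded by $\phi$. Indeed, such a density has variation at most $2\phi$, so a shift by $z$ changes it by at most $2\phi|z|$ in $L^1$. Some examples follow, with $0<\delta\le1$.
\begin{itemize}
\item If $d_{ij}=\bar d_{ij}e^{\delta g_{ij}}$, with arbitrary $\bar d_{ij}>0$ and independent standard Gaussians $g_{ij}$, we can take $\phi=1/\delta$.
\item If $d_{ij}$ is an arbitrary number in $[0,1]$ plus independent uniform noise from $[0,\delta]$, we can take $\phi=2/\delta$.
\item For the i.i.d.\ uniform, log-normal, truncated normal, and exponential disutilities used in~\cite{CKMN24}, we can take $\phi=O(1)$.
\end{itemize}
The earning requirements are not perturbed.

\section{A Potential over Prices}\label{sec:potential}

We need to compare solutions across different markets. The feasible set of~\eqref{eq:dual} changes with the market, so we pass to a potential on the simplex $P=\{p\in\R^m_{\ge0}:\sum_jp_j=1\}$.

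\subsection{The Potential and Its Dependence on the Market}

For a market $c$ and a vector $y\in\R^n$, define
\[
u_j(y)=\min_i(y_i+c_{ij}),\qquad
q_j(y)=\frac{e^{u_j(y)}}{\sum_ke^{u_k(y)}},\qquad
\Phi_c(y)=\log\sum_je^{u_j(y)}-\inp{B}{y}.
\]
The \emph{slack} of edge $ij$ is $y_i+c_{ij}-u_j(y)\ge0$, and the edge is \emph{tight} if its slack is zero. Adding a constant to all coordinates of $y$ changes neither $q$, nor $\Phi_c$, nor the slacks. If the constant is chosen so that $u=\log q$, then $(e^y,q)\in Y$ and $\Phi_c(y)=\Psi(e^y)$.

For $p\in P$, consider the transportation problem and its LP dual:
\begin{equation}\label{eq:transport}
W_c(p):=\min\Big\{\inp{c}{f}:\ f\ge0,\ \sum_jf_{ij}=B_i,\ \sum_if_{ij}=p_j\Big\}
=\max_y\ \inp{p}{u(y)}-\inp{B}{y}.
\end{equation}
A vertex of the dual polyhedron $\{(y,u):u_j-y_i\le c_{ij},\ y_1=0\}$ has a connected spanning graph of tight constraints. Thus, for rational data, we can find in polynomial time a maximizer $y$ and a spanning tree $F$ of tight edges. We call $(y,F)$ a \emph{basic dual solution} for $p$.

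Our potential is $U_c(p)=W_c(p)+H(p)$, where $H(p)=-\sum_jp_j\log p_j$. Writing $\KL(p\,\Vert\,q)=\sum_jp_j\log(p_j/q_j)$ and expanding gives
\begin{equation}\label{eq:identity}
U_c(p)=\max_y\big[\Phi_c(y)-\KL(p\,\Vert\,q(y))\big],
\end{equation}
with the same maximizers as in~\eqref{eq:transport}.

Rescaling the chores has an exactly linear effect. If $a_j$ is added to every entry of column $j$, then
\begin{equation}\label{eq:tilt}
W_{c+\one a^\top}(p)=W_c(p)+\inp{a}{p}.
\end{equation}
A general change of $c$ has a nonlinear effect, but it affects nearby price vectors almost equally.

\begin{lemma}\label{lem:mixed}
For all matrices $c,c'$ and all $p,p'\in P$,
\[
\big|\big(W_{c'}(p')-W_{c'}(p)\big)-\big(W_c(p')-W_c(p)\big)\big|
\le N\norm{p'-p}_1\norm{c'-c}_\infty .
\]
\end{lemma}

\begin{proof}
Fix any cost matrix and an optimal flow $f$ for $p$. Let $f'$ be an optimal flow for $p'$ that is closest to $f$ in $\ell_1$. Direct each edge from its agent to its chore if $f'-f$ is positive there, and in the opposite direction if it is negative.

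Suppose there is a directed cycle, with signed incidence vector $g$. For small $\eta>0$, both $f+\eta g$ and $f'-\eta g$ are feasible for their respective problems. Hence $g$ has cost zero, and $f'-\eta g$ is a closer optimal flow, a contradiction. So $f'-f$ decomposes into simple directed paths of total weight $\norm{p'-p}_1/2$. In particular, $\norm{f'-f}_1\le N\norm{p'-p}_1$.

Now let $c_\lambda=c+\lambda(c'-c)$. The function $\lambda\mapsto W_{c_\lambda}(p')-W_{c_\lambda}(p)$ is continuous and piecewise linear. At all but finitely many $\lambda$, its derivative is $\inp{c'-c}{f'-f}$ for every pair of optimal flows at cost $c_\lambda$. Choose the pair above and integrate over $[0,1]$.
\end{proof}

\subsection{Local Ascent and a Certificate of Exactness}

Fix powers of two $Z\ge\max\{2^{12},N,1/b\}$ and $\sigma\le Z^{-22}$, and put $s=Z^{22}\sigma\le1$.

To keep all computations rational, we fix two deterministic routines. The first evaluates $H$ at rational points with error at most $\sigma^2$. We denote its output by $\tilde H$ and set $\tilde U_c=W_c+\tilde H$. The second rounds $q=q(y)$ to a point $\tilde q(y)\in P$ whose coordinates are multiples of $\delta_0=\sigma^2/(4Z^2)$. It picks $j^*$ with $q_{j^*}\ge1/(2m)$, rounds every other coordinate down by at most $2\delta_0$, and puts the remaining mass on $j^*$. Then $\KL(\tilde q\,\Vert\,q)\le\log(\tilde q_{j^*}/q_{j^*})\le4m^2\delta_0\le\sigma^2$. By~\eqref{eq:identity},
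\begin{equation}\label{eq:round}
U_c(\tilde q(y))\ge\Phi_c(y)-\sigma^2 .
\end{equation}

Algorithm~\ref{alg:ascend} is a variant of GFW in logarithmic coordinates, which also tries a short move across each tree edge. All ties are broken deterministically.

\begin{algorithm}[ht]
\caption{$\textsc{Ascend}(c,p)$}\label{alg:ascend}
\begin{algorithmic}[1]
\Loop
\State Compute a basic dual solution $(y,F)$ for $p$
\If{some $y'\in\{y\}\cup\{y+s\one_{S_e}:e\in F\}$ has $\tilde U_c(\tilde q(y'))\ge\tilde U_c(p)+\sigma^2$}
\State $p\gets\tilde q(y')$
\Else
\State \Return $(p,y,F)$
\EndIf
\EndLoop
\end{algorithmic}
\end{algorithm}

The routine never decreases $\tilde U_c$, and it stops after $O((\norm c_\infty+\log m)/\sigma^2)$ rounds. We say that its output is \emph{settled} for $c$.

\begin{lemma}\label{lem:settled}
If $(p,y,F)$ is settled for $c$, then $\norm{p-q(y)}_1\le3\sigma$, and $\Phi_c(y+s\one_{S_e})\le\Phi_c(y)+4\sigma^2$ for all $e\in F$.
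\end{lemma}

\begin{proof}
For each $y'$ tested in the last round, \eqref{eq:round} and the stopping rule give
\[
\Phi_c(y')\le\tilde U_c(\tilde q(y'))+2\sigma^2\le U_c(p)+4\sigma^2
=\Phi_c(y)-\KL(p\,\Vert\,q(y))+4\sigma^2 .
\]
This proves the second assertion. Taking $y'=y$ gives $\KL(p\,\Vert\,q(y))\le4\sigma^2$, and Pinsker's inequality proves the first.
\end{proof}

The next lemma shows that nearly tight cycles are the only obstacle to exactness.

\begin{lemma}[Certificate]\label{lem:certificate}
Let $(p,y,F)$ be settled for $c$, and suppose that every edge outside $F$ has slack greater than $s$. Then $F$ is an equilibrium tree for every market $c^*$ with $\norm{c^*-c}_\infty\le\sigma$.
\end{lemma}

\begin{proof}
Let $\beta^*,p^*,f^*$ be determined by $F$ in the market $c^*$. For $ij\notin F$, the number $\log\beta^*_i+c^*_{ij}-\log p^*_j$ is the alternating sum of $c^*$ around the cycle in $F+ij$. The same sum for $c$ is the slack of $ij$. Hence this number exceeds $s-N\sigma>0$.

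It remains to show $f^*_e\ge0$ for $e=ij\in F$. If chore $j$ is a leaf, then $f^*_e=p^*_j>0$. Otherwise both components of $F-e$ contain an agent, so $\theta:=B(S_e)\in[b,1-b]$. Put $\pi=\sum_{k\in C_e}q_k(y)$.

Add $s$ to $y$ on $S_e$. For $k\in C_e$, the value $u_k$ increases by exactly $s$, since all edges from $k$ to agents outside $S_e$ have slack above $s$. For $k\notin C_e$ it is unchanged, since $k$ has a tree neighbor outside $S_e$. Therefore $\Phi_c$ increases by
\[
g(\pi,s):=\log\big(1+\pi(e^s-1)\big)-\theta s .
\]
The function $z\mapsto g(\theta,z)$ and its derivative vanish at $0$. On $[0,1]$ its second derivative is at least $\theta(1-\theta)e^{-z}\ge b/6$. Thus $g(\theta,s)\ge bs^2/12$. Also, $0\le\partial g/\partial\pi\le e^s-1\le2s$ for $\pi\in[0,1]$. If $\pi\ge\theta-N\sigma$, it would follow that
\[
g(\pi,s)\ge\frac{bs^2}{12}-2sN\sigma\ge\Big(\frac{Z^{43}}{12}-2Z^{23}\Big)\sigma^2>4\sigma^2,
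\]
contrary to Lemma~\ref{lem:settled}. So $\pi<\theta-N\sigma$.

The prices determined by $F$ in the market $c$ are $q(y)$. Passing to $c^*$ changes the logarithm of each price ratio by at most $N\sigma$. If $C_e\neq\emptyset$, the same bound holds for $\log(\pi/(1-\pi))$, and so $p^*(C_e)\le\pi+N\sigma/4$. This inequality is trivial if $C_e=\emptyset$. By~\eqref{eq:treeflow}, $f^*_e>0$.
\end{proof}

We also need to know that settled prices control all slacks, including those of chores with very small prices.

\begin{lemma}\label{lem:slacks}
Let $(p,y,F)$ and $(p',y',F')$ be settled for $c$ and $c'$, respectively. Suppose that $\eta:=\norm{p-p'}_1+6\sigma\le b/(4m)$. Then the two slacks of any edge differ by at most $8m\eta/b+4\norm{c-c'}_\infty$.
\end{lemma}

\begin{proof}
Let $u,q$ and $u',q'$ be the vectors associated with $(c,y)$ and $(c',y')$. Normalize so that $u=\log q$ and $u'=\log q'$. By Lemma~\ref{lem:settled}, $\norm{q-q'}_1\le\eta$.

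Fix an agent $i$. An optimal flow for $p$ has $f_{ij}\ge b/m$ for some $j$. This edge is tight by complementary slackness. Moreover, $q_j\ge b/m-3\sigma\ge b/(2m)$, so $q'_j\ge b/(4m)$. Since $y_i=\log q_j-c_{ij}$ and $y'_i\ge\log q'_j-c'_{ij}$,
\[
y_i-y'_i\le\log(q_j/q'_j)+\norm{c-c'}_\infty\le4m\eta/b+\norm{c-c'}_\infty .
\]
The symmetric argument bounds $y'_i-y_i$. Hence each $y_i+c_{ij}$, and therefore each $u_j$, changes by at most $4m\eta/b+2\norm{c-c'}_\infty$.
\end{proof}

\section{Exact Equilibrium in Smoothed Markets}\label{sec:walk}

The algorithm takes a smoothness parameter $\phi$, a range parameter $\Delta$, and a failure probability $\epsilon$. Let $Z$ be the smallest power of two with
\[
Z\ge\max\{2^{12},\,N,\,1/b,\,\phi,\,\Delta,\,3/\epsilon\}.
\]
We make no attempt to optimize constants, and set
\begin{equation}\label{eq:params}
L=1+\Big\lceil\frac{\log\nu}{\log\log_2Z}\Big\rceil,\qquad
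K=Z^{34},\qquad T=K^{2L+2},\qquad
\sigma=\frac{Z^{-9}}{\sqrt T},\qquad \alpha=Z^5\sigma .
\end{equation}
Note that $\alpha\sqrt T=Z^{-4}$ and $L+1\le\log_2Z$. The walk has increments
\[
\xi^t=\alpha\one(a^t)^\top+\sigma X^t,
\]
where all entries of $a^t\in\{\pm1\}^m$ and $X^t\in\{\pm1\}^{n\times m}$ are independent uniform signs. The first term will keep prices stable. The second will destroy nearly tight cycles.

\begin{algorithm}[ht]
\caption{Price tracking along a random walk}\label{alg:main}
\begin{algorithmic}[1]
\State $\hat c\gets\sigma\lfloor c/\sigma\rfloor$ entrywise; report failure if $\norm{\hat c}_\infty>Z+1$
\State Draw $\tau$ uniformly from $\{T,\dots,2T-1\}$, and independently draw $\xi^1,\dots,\xi^{2T}$
\State $c^0\gets\hat c-(\xi^1+\dots+\xi^\tau)$ \Comment{the walk will end at $\hat c$}
\State $(p^0,y^0,F^0)\gets\textsc{Ascend}(c^0,(1,0,\dots,0))$
\For{$t=1,\dots,\tau$}
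\State $c^t\gets c^{t-1}+\xi^t$
\State Let $p$ maximize $\tilde U_{c^t}$ over $\{p^0,\dots,p^{t-1}\}$
\State $(p^t,y^t,F^t)\gets\textsc{Ascend}(c^t,p)$
\EndFor
\State Return $F^\tau$ if all other edges have slack above $s$ at $(c^\tau,y^\tau)$; otherwise report failure
\end{algorithmic}
\end{algorithm}

\begin{theorem}[Smoothed complexity of exact CE]\label{thm:main}
Algorithm~\ref{alg:main} runs in time
\[
Z^{O(1+\log\nu/\log\log Z)}
\]
times a polynomial in the encoding length of $B$. On every input $c$, it either returns an equilibrium tree for $c$ or reports failure. If $c$ is $\phi$-smooth, then the probability that $\norm c_\infty\le\Delta$ and the algorithm fails is at most $\epsilon$.
\end{theorem}

The probability is over both $c$ and the random choices of the algorithm. Taking all parameters polynomial in $N$ gives the bounds stated in the introduction.

In the next two subsections, we fix an \emph{arbitrary} starting matrix $c^0$ with entries in $\sigma\mathbb Z$ and $\norm{c^0}_\infty\le Z+2$, and draw the walk and $\tau$ afterwards. For the analysis, we continue the walk and the tracking loop until time $4T$. The state at time $t$ then depends only on $\xi^1,\dots,\xi^t$. We return to the actual choice of $c^0$ in Section~\ref{sec:transfer}. We will use that, for $h\le4T$,
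\begin{equation}\label{eq:walksize}
\E\norm{c^{t+h}-c^t}_1\le nm(\alpha+\sigma)\sqrt h\le\tfrac12Z^2\alpha\sqrt h\le Z^{-2}.
\end{equation}

\subsection{Prices Move Slowly at Every Time Scale}

For $r\le t\le4T$, define the regret of keeping the prices from time $r$ until time $t$:
\[
R(r,t)=\tilde U_{c^t}(p^t)-\tilde U_{c^t}(p^r).
\]
It is nonnegative because the algorithm remembers $p^r$. Since $|W_c|\le\norm c_\infty$ and $0\le H\le\log m$, inequality~\eqref{eq:walksize} gives
\begin{equation}\label{eq:regret}
\E R(r,t)\le2(Z+3)+\log m+2\sigma^2\le3Z .
\end{equation}
We show that a large price change creates regret, and that expected regret is almost superadditive.

\begin{lemma}\label{lem:double}
Let $h\ge1$, $t=r+h$, and $w=r+2h\le4T$. Then
\begin{align}
\E\norm{p^t-p^r}_1&\le\frac{8Z}{\alpha\sqrt h}\,\E R(r,w),\label{eq:move}\\
\E R(r,t)+\E R(t,w)&\le(1+8Z^{-2})\,\E R(r,w).\label{eq:super}
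\end{align}
\end{lemma}

\begin{proof}
Put $v=p^t-p^r$, and let $\E_t$ denote expectation conditional on the increments up to time $t$. Write $c^w=c^t+\alpha\one a^\top+\sigma X$. The entries of $a$ and $X$ are sums of $h$ signs, independent of the past. Let $J=\tilde U_{c^w}(p^t)-\tilde U_{c^w}(p^r)$. The term $\tilde H$ does not depend on the market, so~\eqref{eq:tilt} and Lemma~\ref{lem:mixed} give
\begin{equation}\label{eq:split}
R(r,w)=R(t,w)+J,\qquad J=R(r,t)+\alpha\inp av+\eta,\qquad |\eta|\le N\sigma\norm X_\infty\norm v_1 .
\end{equation}
As $\E\norm X_\infty\le\sqrt{nmh}\le Z\sqrt h$, we have
\begin{equation}\label{eq:error}
\E_t|\eta|\le Z^{-3}\alpha\sqrt h\,\norm v_1 .
\end{equation}

Given the past, $V=\inp av$ is a weighted sum of independent signs. It is symmetric, with $\E_tV^2=h\norm v_2^2$ and $\E_tV^4\le3(\E_tV^2)^2$. H\"older's inequality gives $\E_t|V|\ge(\E_tV^2/3)^{1/2}$. Hence the positive part of $V$ satisfies
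\[
\E_tV^+\ge\frac{\sqrt h\,\norm v_1}{2\sqrt{3m}}\ge\frac{\sqrt h\,\norm v_1}{4Z}.
\]
All regrets are nonnegative, so~\eqref{eq:split} implies $R(r,w)\ge J^+\ge\alpha V^+-|\eta|$. Therefore
\[
\E_tR(r,w)\ge\Big(\frac1{4Z}-Z^{-3}\Big)\alpha\sqrt h\,\norm v_1\ge\frac{\alpha\sqrt h}{8Z}\norm v_1,
\]
which proves~\eqref{eq:move}. For~\eqref{eq:super}, take expectations in~\eqref{eq:split}. We have $\E V=0$, and \eqref{eq:error} and~\eqref{eq:move} give $\E|\eta|\le8Z^{-2}\E R(r,w)$.
\end{proof}

\begin{lemma}\label{lem:holder}
If $h$ is a power of two with $1\le h\le T/2$, then $\E\norm{p^\tau-p^{\tau-h}}_1\le Z^{16}\sigma\sqrt h$.
\end{lemma}

\begin{proof}
Fix $r_0\le3T$ and repeatedly bisect $[r_0,r_0+T]$ into intervals of length $2h$. The number of levels is at most $\log_2T\le68(\log_2Z)^2\le Z^2/16$. Applying~\eqref{eq:super} at each level, and then~\eqref{eq:regret}, gives
\[
\sum_{k=0}^{T/(2h)-1}\E R\big(r_0+2hk,\ r_0+2h(k+1)\big)\le(1+8Z^{-2})^{Z^2/16}\cdot3Z\le6Z .
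\]
Sum this over the $2h$ integers $r_0\in[T-h,T+h)$. The result is
\[
\sum_{r=T-h}^{2T-h-1}\E R(r,r+2h)\le12Zh .
\]
The time $\tau-h$ is uniform on this range and independent of the walk. By~\eqref{eq:move},
\[
\E\norm{p^\tau-p^{\tau-h}}_1\le\frac{96Z^2\sqrt h}{\alpha T}=96Z^{15}\sigma\sqrt h\le Z^{16}\sigma\sqrt h.\qedhere
\]
\end{proof}

\subsection{Nearly Tight Cycles Disappear}

The \emph{cycle rank} $\rk(G)$ of a graph is the number of edges outside a spanning forest. The \emph{core} of $G$ is obtained by repeatedly deleting vertices of degree at most one. It has the same cycle rank as $G$. The following count does not depend on how long the cycles are.

\begin{lemma}\label{lem:cores}
The subgraphs of a graph of cycle rank $\rho$ have at most $8^\rho$ distinct cores.
\end{lemma}

\begin{proof}
Partition the edges of the core of the graph into \emph{threads}. A component that is a cycle is one thread. In any other component, suppress the vertices of degree two; each edge of the resulting multigraph represents a thread. If this multigraph has $e$ edges, it has at most $2e/3$ vertices, so its cycle rank is at least $e/3$. There are thus at most $3\rho$ threads in total. A subgraph of minimum degree at least two is a union of threads.
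\end{proof}

For $0\le\ell\le L$, define
\[
h_\ell=K^{2\ell},\qquad \sigma_\ell=\sigma\sqrt{h_\ell},\qquad s_\ell=Z^{22}\sigma_\ell .
\]
Then $s_0=s$, $\sigma_L=Z^{-43}$, and $s_{\ell-1}=Z^{-12}\sigma_\ell$ for $\ell\ge1$. Let $G_\ell$ consist of the edges with slack at most $s_\ell$ at time $\tau$. We want to show that $G_0$ has no cycle.

Call a graph \emph{$\ell$-flat} if the alternating sum of $c^\tau$ around each of its cycles has absolute value at most $Ns_{\ell-1}$. This sum equals the alternating sum of the slacks. Hence every subgraph of $G_{\ell-1}$ is $\ell$-flat.

\begin{lemma}\label{lem:flat}
Let $1\le\ell\le L$, and condition on $\tau$ and the increments up to time $\tau-h_\ell$. Any fixed graph of cycle rank $k$ is $\ell$-flat with probability at most $Z^{-10k}$.
\end{lemma}

\begin{proof}
Choose a spanning forest. Condition also on all vectors $a^t$ and on all entries of the matrices $X^t$ on the forest. Each of the other $k$ edges closes a cycle with the forest. Flatness requires the remaining noise on that edge to lie in a fixed interval of length $2Ns_{\ell-1}$. These $k$ noise terms are independent, and each is $\sigma$ times a sum of $h_\ell$ signs. Its possible values are $2\sigma$ apart and have probability at most $h_\ell^{-1/2}$ each. So each requirement holds with probability at most
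\[
\frac{Ns_{\ell-1}/\sigma+1}{\sqrt{h_\ell}}\le Z^{-11}+K^{-1}\le Z^{-10}.\qedhere
\]
\end{proof}

At the coarsest scale we can afford a union bound over the complete graph.

\begin{lemma}\label{lem:top}
With probability at least $1-Z^{-2}$, we have $\rk(G_{L-1})<\nu$.
\end{lemma}

\begin{proof}
If $\rk(G_{L-1})\ge\nu$, delete edges until the rank is $\nu$, and take the core. Suppose this core has $e$ edges. It has at most $\nu$ vertices on the smaller side of the market and at most $e/2$ on the other. Thus $\nu\ge e-(\nu+e/2)$, that is, $e\le4\nu$. There are at most $(nm)^{4\nu}\le Z^{8\nu}$ such graphs, and each is $L$-flat with probability at most $Z^{-10\nu}$.
\end{proof}

At finer scales, Lemma~\ref{lem:holder} lets us take the union bound inside a graph determined by the past.

\begin{lemma}\label{lem:drop}
For $1\le\ell\le L$, with probability at least $1-3Z^{-2}$,
\[
\rk(G_{\ell-1})\le\frac{\rk(G_\ell)}{\log_2Z}.
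\]
\end{lemma}

\begin{proof}
Put $r=\tau-h_\ell$, and let $G'$ consist of the edges with slack at most $s_\ell/2$ at time $r$. By Lemma~\ref{lem:holder}, \eqref{eq:walksize}, and Markov's inequality, with probability at least $1-2Z^{-2}$ we have
\[
\norm{p^\tau-p^r}_1\le Z^{18}\sigma_\ell
\qquad\text{and}\qquad
\norm{c^\tau-c^r}_\infty\le Z^9\sigma_\ell .
\]
On this event Lemma~\ref{lem:slacks} applies with $\eta\le2Z^{18}\sigma_\ell\le2Z^{-25}\le b/(4m)$. Each slack differs between times $r$ and $\tau$ by at most $(16Z^{20}+4Z^9)\sigma_\ell\le s_\ell/4$. Since $s_{\ell-1}\le s_\ell/4$, this yields
\begin{equation}\label{eq:sandwich}
G_{\ell-1}\subseteq G'\subseteq G_\ell .
\end{equation}

Separately, condition only on $\tau$ and the increments up to time $r$. This fixes $G'$. Let $\rho=\rk(G')$ and $k=\lfloor\rho/\log_2Z\rfloor+1$. By Lemma~\ref{lem:cores}, the subgraphs of $G'$ have at most $8^\rho\le Z^{3k}$ cores. By Lemma~\ref{lem:flat}, the probability that one of them has rank at least $k$ and is $\ell$-flat is at most $Z^{3k-10k}\le Z^{-2}$.

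With probability at least $1-3Z^{-2}$, no such core exists and~\eqref{eq:sandwich} holds. The core of $G_{\ell-1}$ is $\ell$-flat, so in this case
\[
\rk(G_{\ell-1})\le k-1\le\rho/\log_2Z\le\rk(G_\ell)/\log_2Z.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:fixedstart}
For every fixed $c^0$ with entries in $\sigma\mathbb Z$ and $\norm{c^0}_\infty\le Z+2$, the final test of Algorithm~\ref{alg:main} fails with probability at most $1/Z$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:top}, and then Lemma~\ref{lem:drop} for $\ell=L-1,\dots,1$. Except with probability $3LZ^{-2}\le1/Z$, we get $\rk(G_0)<\nu/(\log_2Z)^{L-1}\le1$. Then $G_0$ is a forest containing the spanning tree $F^\tau$, so $G_0=F^\tau$.
\end{proof}

\subsection{Ending the Walk at the Input}\label{sec:transfer}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $c^\tau=\hat c$ and $\norm{\hat c-c}_\infty\le\sigma$. By Lemma~\ref{lem:certificate}, any tree that is returned is an equilibrium tree for $c$.

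Next we bound the failure probability. Let $\omega$ denote the random choices of the algorithm, and let $\xi(\omega)=\xi^1+\dots+\xi^\tau$. The entries of $\xi(\omega)$ are multiples of $\sigma$. Hence the algorithm starts at the matrix obtained by rounding $c-\xi(\omega)$ down to multiples of $\sigma$.

Let $\mathcal B$ be the set of pairs $(c',\omega)$ such that $\norm{c'}_\infty\le Z+1$ and the walk $\omega$, started at $\sigma\lfloor c'/\sigma\rfloor$, fails the final test. Since $c$ and $\omega$ are independent, Lemma~\ref{lem:fixedstart} gives $\Pr[(c,\omega)\in\mathcal B]\le1/Z$. Now apply $\phi$-smoothness for each fixed $\omega$, and average. By~\eqref{eq:walksize},
\[
\Pr\big[(c-\xi(\omega),\omega)\in\mathcal B\big]\le\frac1Z+\phi\,\E\norm{\xi(\omega)}_1\le\frac2Z .
\]
If $\norm c_\infty\le\Delta$ and the algorithm fails, then either $(c-\xi(\omega),\omega)\in\mathcal B$ or $\norm{\xi(\omega)}_\infty>1$. The latter has probability at most $Z^{-2}$. The total is at most $3/Z\le\epsilon$.

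Finally, every matrix $c^t$ used by the algorithm has entries in $\sigma\mathbb Z$ of absolute value $O(T)$. There are at most $2T$ calls to \textsc{Ascend}, each with $O(T/\sigma^2)$ rounds, and $O(T^2)$ evaluations of remembered prices. All price vectors have denominator $1/\delta_0$, so each round and each evaluation takes time polynomial in $T$ and the encoding length of $B$. As $1/\sigma\le T=Z^{O(L)}$, the time bound follows.
\end{proof}

\begin{remark}
The algorithm reads only $\hat c$. If the input is given through the digits of $d$, it suffices to compute each $\log d_{ij}$ to within $\sigma^2$. This determines $\hat c$ unless some $c_{ij}$ is within $2\sigma^2$ of $\sigma\mathbb Z$. Comparing $c_{ij}$ with its shift by a uniform number from $[0,\sigma]$ bounds the probability of that event by $nm(4+\phi)\sigma\le Z^{-2}$. This fits within the bound $3/Z$ in the proof.
\end{remark}

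\section{Greedy Frank-Wolfe with Few Disutility Values}\label{sec:few}

We now turn to markets without noise and to GFW itself. Let $k,Q\ge1$ be integers. We say that the disutilities have \emph{$k$ generators with exponent bound $Q$} if
\[
d_{ij}=a_i\,w_j\prod_{r=1}^kg_r^{\,e_{ijr}}
\]
for some positive reals $a_i,w_j,g_r$ and integers $|e_{ijr}|\le Q$. GFW does not need to know this representation. Let $D=\max_{ij}d_{ij}/\min_{ij}d_{ij}$ and $A=1+\log(mD)$.

\begin{theorem}\label{thm:few}
If the disutilities have $k$ generators with exponent bound $Q$, then GFW stops at an exact CE after at most
\[
1+\Big(\frac{13A\,(8knQ)^4}{b}\Big)^{2k+1}
\]
iterations, from any starting point and for any choice of optimal vertices.
\end{theorem}

The normalization of prices prevents us from simply counting objective values, and the gain in a step can be very small. We show instead that the step lengths occupy few scales, and bound the number of steps separately at each scale.

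\subsection{Step Lengths and Progress}

Consider an iterate with $t\ge1$. Optimality in its LP gives $\beta^t_i=\max_jp^t_j/d_{ij}>0$. It also gives $p^t_j=\min_i\beta^t_id_{ij}>0$: otherwise we could raise $p_j$ slightly and then scale $(\beta,p)$ down. The graph of constraints $p_j\le\beta_id_{ij}$ that hold with equality is connected. If it were not, we could scale one component slightly up or down and the rest in the opposite direction, preserving $\sum_jp_j$, and the iterate would not be a vertex.

Let $y^t=\log\beta^t$. For $t,t'\ge1$ and $z=y^{t'}-y^t$, define
\[
\dist(t,t')=\max_iz_i-\min_iz_i,\qquad
V(t,t')=\sum_iB_i\,(e^{z_i}-1-z_i).
\]
The function $\dist$ satisfies the triangle inequality. The entries of $z$ cannot all be positive or all be negative, since both price vectors sum to one. Hence $\norm z_\infty\le\dist(t,t')\le2\norm z_\infty$. In particular, every step that GFW takes from an iterate $t\ge1$ has positive \emph{length} $\dist(t,t+1)$.

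\begin{lemma}\label{lem:quadratic}
For $1\le t<t'$,
\[
\sum_{r=t}^{t'-1}\min\{\dist(r,r+1),1\}^2\le\frac{12A}{b}\,\min\{\dist(t,t'),1\}^2 .
\]
\end{lemma}

\begin{proof}
Expanding the definition of $V$ gives
\begin{equation}\label{eq:bregman}
\Psi(\beta^{t'})-\Psi(\beta^t)=V(t,t')+1-\sum_iB_i\beta_i^{t'}/\beta_i^t .
\end{equation}
Optimality of $\beta^{r+1}$ therefore implies $\Psi(\beta^{r+1})-\Psi(\beta^r)\ge V(r,r+1)$. Let $\Sigma=\sum_{r=t}^{t'-1}V(r,r+1)$. Since $e^z-1-z\ge\min\{z^2,1\}/3$, the left side of the lemma is at most $12\Sigma/b$.

Each $\beta_i^r$ lies between $1/(m\max_{ij}d_{ij})$ and $1/\min_{ij}d_{ij}$. Hence $\Sigma\le\log(mD)\le A$, which proves the lemma if $\dist(t,t')\ge1$.

Otherwise, subtract~\eqref{eq:bregman} for the pair $(t,t+1)$ from~\eqref{eq:bregman} for $(t,t')$. The iterate $t'$ is feasible in the LP that produced iterate $t+1$, so
\[
\Sigma-V(t,t+1)\le\Psi(\beta^{t'})-\Psi(\beta^{t+1})\le V(t,t')-V(t,t+1).
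\]
As $e^z-1-z\le z^2$ for $|z|\le1$, we get $\Sigma\le V(t,t')\le\dist(t,t')^2$.
\end{proof}

Put $\theta=(\log g_1,\dots,\log g_k)$, $M=4nQ$, and $\Gamma=2kM$. Define the finite set
\[
\Lambda=\{\inp z\theta:\ z\in\mathbb Z^k,\ \norm z_\infty\le M\}.
\]
At each iterate, any two agents $i,i'$ are joined by a path of fewer than $2n$ tight constraints. Thus $y_i^t-y_{i'}^t=\log(a_{i'}/a_i)+\inp z\theta$ for an integer vector $z$ with $\norm z_\infty\le2nQ$. Subtracting these expressions for two iterates shows that
\begin{equation}\label{eq:lattice}
\dist(t,t')\in\Lambda\qquad\text{for all }t,t'\ge1.
\end{equation}

\begin{lemma}\label{lem:scales}
If $\lambda_1,\dots,\lambda_r$ are positive elements of $\Lambda$ with $\lambda_{i+1}\ge\Gamma\lambda_i$ for all $i<r$, then $r\le2k+1$.
\end{lemma}

\begin{proof}
Write $\lambda_i=\inp{z_i}\theta$ as in the definition of $\Lambda$. The system
\[
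\inp{z_1}x\ge1,\qquad\inp{z_{i+1}-\Gamma z_i}x\ge0\quad(1\le i<r)
\]
has the solution $x=\theta/\lambda_1$. Its coefficients are integers of absolute value at most $2\Gamma M$. A minimal face of its solution set contains a point that solves a nonsingular square subsystem, with the other coordinates zero. By Cramer's rule, this point has $\norm x_\infty\le k!\,(2\Gamma M)^k\le\Gamma^{2k}$. Hence $\Gamma^{r-1}\le\inp{z_r}x\le kM\Gamma^{2k}<\Gamma^{2k+1}$.
\end{proof}

\subsection{Termination at an Exact Competitive Equilibrium}

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Sort the positive elements of $\Lambda$, and cut the list wherever two consecutive elements have ratio greater than $\Gamma$. Number the resulting blocks $1,\dots,I$ in increasing order. Let $\lambda_h^-$ and $\lambda_h^+$ be the smallest and largest elements of block $h$.

Within block $h$, start from $\lambda_h^-$ and repeatedly select the smallest element that is at least $\Gamma$ times the last one selected. Suppose $r_h\ge1$ elements are selected. Consecutive selections have ratio at most $\Gamma^2$, and $\lambda_h^+$ is less than $\Gamma$ times the last one. So $\lambda_h^+/\lambda_h^-\le\Gamma^{2r_h}$. The selections from all blocks together satisfy the hypothesis of Lemma~\ref{lem:scales}. Therefore $I\le\sum_hr_h\le2k+1$.

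Consider a run of consecutive steps, starting at some $t\ge1$, whose lengths all lie in blocks $1,\dots,h$. We claim that it stays within distance $\lambda_h^+$ of iterate $t$. If this holds for one iterate, the next is within distance $2\lambda_h^+$. By~\eqref{eq:lattice} that distance is in $\Lambda$, which has no element in $(\lambda_h^+,2\lambda_h^+]$. The claim follows by induction. By Lemma~\ref{lem:quadratic}, the number of steps in the run with length in block $h$ is at most
\[
\frac{12A}b\cdot\frac{\min\{\lambda_h^+,1\}^2}{\min\{\lambda_h^-,1\}^2}\le C_h:=\frac{12A}b\,\Gamma^{4r_h}.
\]

Let $N_h$ be the largest number of steps in such a run, with $N_0=0$. Removing the steps of block $h$ leaves at most $C_h+1$ runs, possibly empty, that use only lower blocks. Hence $N_h+1\le(C_h+1)(N_{h-1}+1)$, and
\[
N_I+1\le\prod_{h=1}^I\frac{13A}b\,\Gamma^{4r_h}\le\Big(\frac{13A\,\Gamma^4}b\Big)^{2k+1}.
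\]
Including the first LP and the LP that detects termination, GFW uses at most $N_I+2$ iterations. It stops at a KKT point of~\eqref{eq:dual}, which gives an exact CE.
\end{proof}

\begin{corollary}
For every fixed $k$, GFW computes an exact CE in time polynomial in the input length and $1/b$ on rational markets with at most $k$ distinct disutility values. In particular, the time is polynomial when the earning requirements are equal.
\end{corollary}

\begin{proof}
Take the values as generators, with $Q=1$. Every iterate after the starting point is a vertex of $Y$, so each LP has polynomial encoding length.
\end{proof}

\section{Conclusion and Discussion}\label{sec:conclusion}

For equal or polynomially related earning requirements, exact CE with chores can be found in quasi-polynomial time under slight noise, and in polynomial time on any fixed rating scale. These are complexity guarantees. The exponents in our analysis are large, and we do not propose Algorithm~\ref{alg:main} as a practical replacement for GFW.

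\paragraph{Polynomial smoothed complexity.}
We have not obtained a polynomial smoothed bound when both sides of the market are large. Each scale costs a polynomial factor and reduces the cycle rank by a logarithmic factor. A reduction by a factor of $N^{\Omega(1)}$ in Lemma~\ref{lem:drop} would give polynomial time. Theorem~\ref{thm:main} also does not bound the number of iterations of unmodified GFW under continuous noise, and such a bound would be of interest.

\paragraph{Earning requirements and the number of values.}
Both of our bounds depend on $1/b$, just as the approximation guarantee of~\cite{CKMN24} depends on the ratio of earning requirements. They therefore give no useful guarantee when requirements differ exponentially. If requirements in $[0,1]$ are themselves perturbed by independent uniform noise from $[0,1/\mathrm{poly}(N)]$, then $1/b$ is polynomial with high probability. Whether the dependence can be removed in general remains open, as does the question of whether exact CE is fixed-parameter tractable in the number of disutility values.

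\end{document}
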